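\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand*{\EF}{\mathrm{EF}}
\newcommand*{\cEF}{\mathrm{cEF}}
\newcommand*{\bbF}{\mathbb{F}}
\newcommand*{\frakS}{\mathfrak{S}}
\newcommand*{\sfE}{\mathsf{E}}

\title{$\omega$-Forest Algebras and Counting EF: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Blumensath and L\'edl's equational characterisation of the regular
languages of infinite forests that are definable in the temporal logic $\cEF_k$.
Four of the equations must be allowed to act on terms with infinitely many occurrences of a
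variable. We show that the characterisation is false if, as in its printed form, these
instances are left out.
\end{abstract}

\section{Introduction}

A standard way to understand a logic on words or trees is to find equations that hold in the
syntactic algebra of a language exactly when the language is definable.
For the temporal logic $\EF$, whose only modality is `at some descendant', the case of finite
trees was settled by Boja\'nczyk and Walukiewicz~\cite{BW06}; see~\cite{BSW12} for an
algebraic proof. Boja\'nczyk and Idziaszek~\cite{BI09} treated infinite forests, with a criterion
that combines one equation with invariance under a form of bisimulation, and ten Cate and
Facchini~\cite{CF11} added topological and logical characterisations.
Building on the regular tree algebras of~\cite{B20}, Blumensath and L\'edl~\cite{BL} then gave
twelve equations for the logic $\cEF_k$, which counts descendants up to a threshold~$k$.
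We know of no proof of their theorem besides the original one.

This article gives a simpler proof, for every~$k$. From~\cite{BL} we keep the outline:
restrict to regular forests, argue by induction along a Green's order, and bring strongly connected
components into a normal form. The main saving is in the counting. The original proof recovers
the roots of a forest by analysing the close and far ends of convex sets, with a further hierarchy
of equivalences. We count only those vertices at which the value changes, and the roots are
then determined by a triangular system of linear equations. The same lemma handles trivial
components with no case distinction, and it supplies the idempotency needed for the other components.
The normal form, which is asserted in~\cite{BL} without a derivation, comes from the observation
that contexts under an $\omega$-power form a semilattice.
As by-products, three of the twelve equations turn out to be redundant, and for an algebra with
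$n$~elements of arity~$0$ the nesting depth of the defining formula drops from
$(k+3)(n+1)+k+2$ to~$3n$.

The statement of the theorem needs a correction. In~\cite{BL} the parameters of the equations
stand for terms in which each variable occurs finitely often. The proof there, however, uses the
equations to rewrite nested $\omega$-powers, where a variable can occur infinitely often.
We show that with the restriction the theorem is false, for every~$k$. We therefore prove it with
the same equations, read so that such rewriting is allowed.

Section~\ref{Sect: algebras} fixes notation and quotes the two general results that we use.
Section~\ref{Sect: cEF} states the theorem, Section~\ref{Sect: proof} proves it, and
Section~\ref{Sect: example} contains the counterexample.

\section{Forest algebras}
\label{Sect: algebras}

Fix a finite alphabet~$\Sigma$. Our \emph{forests} are $\Sigma$-labelled, ordered and possibly
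infinite, with finitely many roots and finite branching. Isomorphic forests are identified.
We write $0$ for the empty forest, $s+t$ for concatenation, and $n\times s$ for a sum of
$n$~copies of~$s$. For a vertex~$y$ of~$s$, let $s|_y$ be the subtree at~$y$, and let $s_y$ be its
\emph{successor forest,} that is, $s|_y$~without the root.
The \emph{subforests} of~$s$ are $s$~itself and the forests~$s_y$.
A forest is \emph{regular} if it has finitely many subforests. A language of forests is
\emph{regular} if it is definable in monadic second-order logic or, equivalently, recognised by
an automaton.

\begin{Def}
(a) A \emph{term} of arity~$n$ is a forest in which leaves may also carry the variables
$x_0,\dots,x_{n-1}$, each of which occurs at least once. It is \emph{guarded} if no root is a
variable, and \emph{narrow} if each variable occurs finitely often.
The guarded narrow terms of arity~$n$ form the set $\bbF_n\Sigma$.

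(b) A \emph{context} is any term of arity~$1$, guarded or not, narrow or not. We call its
variable~$x$. Substituting~$s$ for every~$x$ in~$u$ gives $u(s)$, and we say that $u(s)$
\emph{contains}~$s$. Contexts form a monoid under $uv:=u(v)$. A letter~$a$ is identified with
the context $a(x)$.

(c) For a guarded context~$u$, we denote by $u^\omega$ the unique forest~$t$ with $t=u(t)$.
For a guarded term~$b$ of arity~$2$, we denote by $b^{\omega_1}$ the unique context~$u$ with
$u=b(x,u)$.
\end{Def}

Let $L\subseteq\bbF_0\Sigma$. For $s,t\in\bbF_n\Sigma$, write $s\sim_L t$ if
$p[s]\in L\Leftrightarrow p[t]\in L$ for every forest~$p$ with an additional $n$-ary
symbol~$\Box$. Here $\Box$~may occur any number of times, and $p[s]$ results from
substituting~$s$ for all of its occurrences. The \emph{syntactic algebra} $\frakS(L)$ consists of
the sets $S_n:=\bbF_n\Sigma/{\sim_L}$ with the operations induced by substitution.

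\begin{Thm}[\cite{B20}; stated for forests in {\cite[Section~2]{BL}}]\label{Thm: syntactic}
If $L$ is regular, then $\sim_L$ is a congruence, and each set~$S_n$ is finite and can be computed.
\end{Thm}

\begin{Thm}[Rabin~\cite{Rabin}]\label{Thm: Rabin}
Every non-empty regular language contains a regular forest, and emptiness of regular languages
is decidable.
\end{Thm}

Rabin's theorem is about binary trees; it transfers to forests by the coding via first
successor and next sibling.

The class $\eta(s)\in S_0$ of a forest~$s$ is its \emph{value.} A vertex~$y$ of~$s$ has
\emph{value} $\eta(s|_y)$ and \emph{successor value} $\eta(s_y)$.
By definition of~$\sim_L$, the value of $u(s)$ depends only on the context~$u$ and on
$c=\eta(s)$. We denote it by $u(c)$.

\section{The logic cEF}
\label{Sect: cEF}

\begin{Def}
Let $k\geq1$. The \emph{forest formulae} of $\cEF_k$ are the boolean combinations of formulae
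$\sfE_l\varphi$, with $1\leq l\leq k$ and $\varphi$ a tree formula. The \emph{tree formulae} are
the boolean combinations of forest formulae and of atoms~$P_a$, for $a\in\Sigma$.
A forest~$s$ satisfies $\sfE_l\varphi$ if $s|_y$ satisfies~$\varphi$ for at least~$l$ vertices~$y$.
As a tree formula, $P_a$~says that the root has label~$a$, and a forest formula is evaluated in
the successor forest of the root. Languages are defined by forest formulae.
We write $\cEF_k^m$ for the formulae of nesting depth at most~$m$, and $\EF:=\cEF_1$.
\end{Def}

In~\cite{BL} the roots of~$s$ are excluded in the clause for~$\sfE_l$, but they are counted in the
proofs. They have to be counted: otherwise the language of non-empty forests, which satisfies all
equations below, would not be definable.

Here are the equations, numbered as in~\cite{BL}. The parameters $c,d$ have arity~$0$, and
$a_n$ has arity $n\leq k$. The parameters $a,b,b'$ have arity~$1$, except that $b$~has arity~$2$
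in~(G8). The exponent~$\pi$ denotes the idempotent power in the finite semigroup~$S_1$.
\begin{align*}
  a_n(c,\dots,c)+(k-n)\times c &= a_n(c,\dots,c)+(k-n+1)\times c \tag{G1}\\
  (ab)^\pi &= b(ab)^\pi \tag{G2}\\
  a^\omega+a^\omega &= a^\omega \tag{G3}\\
  c+d &= d+c \tag{G4}\\
  (a(x)+b(x))^\omega &= (ab)^\omega \tag{G5}\\
  (a(x)+c)^\omega &= (a(x+c))^\omega \tag{G6}\\
  (a(x+c+c))^\omega &= (a(x+c))^\omega \tag{G7}\\
  (a\,b^{\omega_1})^\omega &= (a\,b(x,x))^\omega \tag{G8}\\
  (abb')^\omega &= (ab'b)^\omega \tag{G9}\\
  (aab)^\omega &= (ab)^\omega \tag{G10}\\
  (a(x+b(c)+c))^\omega &= (a(x+b(c)))^\omega \tag{G11}\\
  \bigl[a\bigl(x+(a(k\times x))^\pi(c)\bigr)\bigr]^\omega &= k\times(a(k\times x))^\pi(c) \tag{G12}
\end{align*}
An \emph{instance} of an equation is obtained by choosing guarded terms for its parameters. It is
\emph{narrow} if these terms are, and it \emph{holds} if its two sides are $\sim_L$-equivalent.
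Letting the parameters range over the elements of $\frakS(L)$ amounts to taking the narrow
instances. But the two sides of (G5), (G8), (G9) and (G10) are ordinary forests, with values
in~$S_0$, whether or not the parameters are narrow.

\begin{Def}\label{Def: satisfies}
$\frakS(L)$ \emph{satisfies} (G1)--(G12) if all instances of (G5), (G8), (G9) and (G10) hold, as
well as all narrow instances of the other equations.
\end{Def}

We can now state the theorem. As in \cite[Section~5]{BL}, it concerns regular languages.

\begin{Thm}\label{Thm: main}
Let $k\geq1$. For a regular language $L\subseteq\bbF_0\Sigma$, the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $L$ is definable in $\cEF_k$.
\item[\textup{(2)}] $\frakS(L)$ satisfies \textup{(G1)--(G12)}.
\item[\textup{(3)}] $L$ is definable in $\cEF_k^m$, for $m=3|S_0|$.
\end{enumerate}
\end{Thm}

The proof is given in the next section. Proposition~\ref{Prop: example} shows that the narrow
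instances alone do not imply~(1). The decidability result of~\cite{BL} is not harmed by this.

\begin{Cor}
Given $k$ and a regular language~$L$, one can decide whether $L$ is definable in $\cEF_k$.
\end{Cor}
\begin{proof}
Compute $m=3|S_0|$. Up to boolean equivalence $\cEF_k^m$ has finitely many formulae. List them
and compare each with~$L$, using Theorem~\ref{Thm: Rabin}.
\end{proof}

\section{The proof of Theorem~\ref{Thm: main}}
\label{Sect: proof}

We begin with the usual description of the logic by types. Two numbers, possibly infinite,
\emph{agree up to~$k$} if they are equal or both at least~$k$.

\begin{Def}
Let $s\sim^0t$ hold for all forests. The \emph{$m$-type} of a vertex~$y$ of~$s$ consists of its
label and the $\sim^m$-class of~$s_y$. Let $s\sim^{m+1}t$ if, for each $m$-type, the numbers of
vertices of that type in $s$~and in~$t$ agree up to~$k$.
\end{Def}

\begin{Lem}\label{Lem: types}
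Let $u,v$ be contexts.
\begin{enumerate}
\item[\textup{(a)}] The relation $\sim^m$ has finite index and is refined by $\sim^{m+1}$.
  The $\cEF_k^m$-definable languages are exactly the unions of $\sim^m$-classes.
\item[\textup{(b)}] $s\sim^mt$ implies $u(s)\sim^mu(t)$.
\item[\textup{(c)}] $s\sim^muv(s)$ implies $s\sim^mv(s)$. In particular, forests that contain
  each other are $\sim^m$-equivalent.
\item[\textup{(d)}] If $u$ is guarded, then $u^\omega+u^\omega\sim^mu^\omega$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) This is an induction on~$m$: the tree formulae of depth~$m$ define exactly the sets of
$m$-types, and the operators~$\sfE_l$ count their occurrences up to~$k$.

(b) By induction, a vertex of~$u$ has the same $(m-1)$-type in $u(s)$ and in $u(t)$. The
remaining vertices lie in equally many copies of $s$~and of~$t$.

(c) From $s$ to $v(s)$ to $uv(s)$, the number of vertices of a given type can only grow.

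(d) The forest $u^\omega$ consists of infinitely many copies of~$u$, and corresponding vertices
carry the same subtree. So every type that occurs does so infinitely often.
\end{proof}

From here to the end of Proposition~\ref{Prop: main}, assume that $\frakS(L)$ satisfies the
equations. We will not need (G6), (G7) or (G11), and we use (G4) without mention.
For $c,d\in S_0$, write $c\leq d$ if $d=u(c)$ for some context~$u$, and say that $d$
\emph{absorbs}~$c$ if $d+c=d$. The relation~$\leq$ is the reverse of the Green's relation
of~\cite{BL}, from which part~(c) of the next lemma is taken.

\begin{Lem}\label{Lem: order}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] If $x$ occurs at least $k$ times in~$u$, then $u(c)$ absorbs~$c$.
\item[\textup{(b)}] If $d$ absorbs~$c$, then every $d'\geq d$ absorbs every $c'\leq c$.
\item[\textup{(c)}] The relation $\leq$ is a partial order.
\end{enumerate}
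\end{Lem}
\begin{proof}
(a) Fill all but $k$ occurrences of~$x$ with a forest of value~$c$. If $n$~of the remaining ones
are not roots, then $u(c)$ has the form $a_n(c,\dots,c)+(k-n)\times c$, and (G1) applies.

(b) If $c=u(c')$ and $d'=v(d)$, then $d'=v(d+k\times u(c'))$. Now use~(a).

(c) Only antisymmetry needs a proof. Let $d=u(c)$ and $c=v(d)$. By filling occurrences as in~(a),
we may assume that $x$~occurs once in~$u$ and once in~$v$. If one of the two is guarded, so are
$a:=vuv$ and $b:=uvu$, and (G2) gives $c=(ab)^\pi(c)=b(ab)^\pi(c)=d$.
Otherwise $d=c+e$ and $c=d+e'$ for some $e,e'$. Then $c$ absorbs $e+e'$, hence also~$e$, and
$d=c$.
\end{proof}

The next lemma does all the counting. Call a vertex \emph{active} if its value differs from its
successor value.

\begin{Lem}\label{Lem: counting}
Let $s,t$ be regular forests with the same set of values of vertices. Suppose that their active
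vertices are coloured in such a way that
\begin{enumerate}
\item[\textup{(i)}] for each colour, the numbers of its occurrences in $s$~and~$t$ agree up
  to~$k$;
\item[\textup{(ii)}] the colour of a vertex determines its value and, up to~$k$, the number of its
  proper descendants of each colour.
\end{enumerate}
Then $\eta(s)=\eta(t)$.
\end{Lem}
\begin{proof}
Let $I$ be the set of values absorbed by both $\eta(s)$ and $\eta(t)$. It is closed under finite
sums and, by Lemma~\ref{Lem: order}(b), downwards. Call a vertex or a colour \emph{essential} if
its value is not in~$I$. Ancestors of essential vertices are essential.

On an infinite path some subtree repeats, so it has the form~$u^\omega$ with $u$ narrow.
By (G3) its value absorbs itself. This value occurs in both forests, so it belongs to~$I$ by
Lemma~\ref{Lem: order}(b). By K\H onig's Lemma there are thus only finitely many essential
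vertices.

As long as some root is essential and not active, delete it, putting its successor forest in its
place. This preserves the value of the forest, and it ends when the essential roots are exactly the
topmost vertices of essential colour. Therefore
\begin{equation}\label{Eq: roots}
  \eta(s)=\sum_\gamma r_\gamma\times c_\gamma+i\qquad\text{with } i\in I,
\end{equation}
where $\gamma$ ranges over the essential colours, $c_\gamma$~is the value of~$\gamma$, and
$r_\gamma$~is the number of those topmost vertices that have colour~$\gamma$.

The value of an active vertex is strictly greater than the values of its proper descendants. So the
vertices of one colour form an antichain. If there are~$k$ of them in one forest, then by~(i) there
are~$k$ in both, and their value is in~$I$ by Lemma~\ref{Lem: order}(a). For essential colours,
(i)~and~(ii) therefore give exact numbers: $\gamma$~occurs $n_\gamma$~times in either forest, and
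$n_{\delta\gamma}$~times properly below each vertex of colour~$\delta$. Thus
\[
  n_\gamma=r_\gamma+\sum_{\delta\,:\,c_\delta>c_\gamma}r_\delta\,n_{\delta\gamma}\,.
\]
This triangular system has only one solution, so $s$~and~$t$ have the same numbers~$r_\gamma$.
By~\eqref{Eq: roots}, $\eta(s)=e+i$ and $\eta(t)=e+j$ for some~$e$ and some $i,j\in I$. Hence
$\eta(s)=\eta(s)+j=\eta(t)+i=\eta(t)$.
\end{proof}

We turn to $\omega$-powers. For contexts $u,v$, define
\[
  u\equiv v \quad:\Longleftrightarrow\quad (wu)^\omega\sim_L(wv)^\omega
  \text{ for every guarded context } w.
\]

\begin{Lem}\label{Lem: semilattice}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] The relation $\equiv$ is a congruence on the monoid of contexts. If $u\equiv v$
  and both are guarded, then $u^\omega\sim_Lv^\omega$.
\item[\textup{(b)}] For all contexts $u,v$ and forests~$s$,
  \[ uv\equiv vu,\qquad uu\equiv u,\qquad u+v\equiv uv,\qquad s+u\equiv u+s=(x+s)u. \]
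\end{enumerate}
\end{Lem}
\begin{proof}
If $u$~or~$v$ is guarded, then $(uv)^\omega$ and $(vu)^\omega$ contain each other. So
Lemma~\ref{Lem: order}(c) gives
\begin{equation}\label{Eq: rotation}
  (uv)^\omega\sim_L(vu)^\omega.
\end{equation}

(a) The first claim follows from $(wpuq)^\omega\sim_L(qwp\cdot u)^\omega$, and the second from
\[
  u^\omega=(uu)^\omega\sim_L(uv)^\omega\sim_L(vu)^\omega\sim_L(vv)^\omega=v^\omega.
\]

(b) For guarded contexts, the first two laws hold by (G9), (G10) and~\eqref{Eq: rotation}.
For arbitrary $u,v$ and guarded~$w$, we then have $wu\equiv w\cdot wu\equiv wu\cdot w$, and so
$wuv\equiv wu\cdot wv$. Both factors on the right are guarded. Hence $wuv\equiv wvu$ and
$wuu\equiv wu$, and (a) yields the first two laws in general. By \eqref{Eq: rotation}, (G5) and
these laws,
\[
  (w(u+v))^\omega\sim_L(uw+vw)^\omega\sim_L(uwvw)^\omega\sim_L(wuv)^\omega,
\]
which is the third law. It implies $s+x\equiv x+(s+x)=(x+s)+x\equiv x+s$. Multiplying by~$u$ on
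the right gives the last one.
\end{proof}

Call a vertex~$y$ of a forest~$t$ \emph{inner} if $t$~is a subforest of~$t_y$, and \emph{outer}
otherwise. Ancestors of inner vertices are inner. For inner~$y$, the forests $t$~and~$t_y$ contain
each other, so they have the same value and are $\sim^m$-equivalent for all~$m$.
We obtain the normal form of~\cite{BL} by removing loops one at a time, in the manner of
McNaughton and Yamada~\cite{MY60}.

\begin{Lem}\label{Lem: loops}
Let $t$ be a regular forest with an inner vertex. Let $a$ be the product, in any order, of the
letters that label inner vertices, and let $D$ be the set of values of outer vertices. Then
\[
  \eta(t)=(a(x+d))^\omega,\qquad\text{where } d:=\sum_{c\in D}k\times c.
\]
\end{Lem}
\begin{proof}
Let $C$ be the finite set of successor forests of inner vertices. Then $t\in C$.
Each $q\in C$ is a sum of trees of two kinds: trees $b(r)$ with $b\in\Sigma$ and $r\in C$, in
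which case we write $q\to r$, and subtrees~$s$ at outer vertices. Let $\ell_q$ be the product
of these letters~$b$ and of the contexts $x+s$. In the graph $\langle C,\to\rangle$, every element
can be reached from every element by a non-empty path.

For $q\in C$ and non-empty $X\subseteq C$, let $q/X$ be the guarded context obtained from~$q$ as
follows: take the topmost vertices whose successor forest is in~$X$, and replace these successor
forests by~$x$. We claim that
\begin{equation}\label{Eq: cut}
  r/X\equiv r/(X\cup\{r\})\qquad\text{for } r\in C\setminus X.
\end{equation}
In the right-hand side, write~$x_1$ for the variables that replaced~$r$ and $x_0$ for the others.
The resulting term~$p$ satisfies $r/X=p(x,r/X)$. It contains~$x_0$, because $r/X$ contains~$x$.
If it does not contain~$x_1$, the two sides of~\eqref{Eq: cut} are equal. If it does, they are
$p^{\omega_1}$ and $p(x,x)$, and (G8) applies.

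By Lemma~\ref{Lem: semilattice} and~\eqref{Eq: cut},
\[
  q/X\;\equiv\;\ell_q\prod_{q\to r,\ r\notin X}r/X
     \;\equiv\;\ell_q\prod_{q\to r,\ r\notin X}r/(X\cup\{r\}).
\]
Expand $t/\{t\}$ repeatedly by this rule. The process stops since $X$ grows, and it produces a
factor~$\ell_q$ for every simple path from $t$ to~$q$. Hence
\[
  t/\{t\}\;\equiv\;\prod_{q\in C}\ell_q\;\equiv\;a\bigl(x+k\times(s_1+\dots+s_n)\bigr),
\]
where $s_1,\dots,s_n$ are the distinct subtrees at topmost outer vertices.
Let $e$ be the value of $k\times(s_1+\dots+s_n)$. By Lemma~\ref{Lem: order}, both $d$~and~$e$
absorb all elements of~$D$. Both are sums of such elements, so $e=e+d=d$.
As $t=(t/\{t\})^\omega$, Lemma~\ref{Lem: semilattice}(a) completes the proof.
\end{proof}

We are ready for the main induction. For $h\in S_0$, put
$\rho(h):=3\cdot|\{c\in S_0: c\leq h\}|$.

\begin{Prop}\label{Prop: main}
If $s,t$ are regular forests with $\eta(s)=h$ and $s\sim^{\rho(h)}t$, then $\eta(t)=h$.
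\end{Prop}
\begin{proof}
We use induction on~$h$. All forests in this proof are regular. Put $m:=\rho(h)-3$, so that
$\rho(g)\leq m$ for $g<h$. Call a vertex \emph{low} if its successor value is strictly below~$h$,
and \emph{high} otherwise. The inductive hypothesis gives:
\begin{itemize}
\item[$(*)$] If $y$ is low with successor value~$g$, then every vertex of the same $\rho(g)$-type,
  in particular every vertex of the same $m$-type, has the same successor value and the same
  value as~$y$.
\end{itemize}
Call a forest \emph{tame} if all of its high vertices have value~$h$ and successor value~$h$.
Forests of value~$h$ are tame, and so are sums of tame forests.

\medskip\noindent
\emph{Claim. Tame forests that are $\sim^{m+1}$-equivalent have the same value.}

\smallskip\noindent
We apply Lemma~\ref{Lem: counting}. In tame forests the $m$-type of a vertex determines its value,
by~$(*)$, so the same values occur in both. Every active vertex is low. If its successor value
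is~$g$, colour it by $g$ and its $\rho(g)$-type. By~$(*)$, the vertices of this colour are exactly
the vertices of this $\rho(g)$-type. Their number in a forest is thus determined, up to~$k$, by its
$\sim^n$-class, for any $n>\rho(g)$. Taking $n=m+1$ gives~(i). Condition~(ii) follows as well,
since an active proper descendant of such a vertex has a successor value $g'<g$, and
$\rho(g)>\rho(g')$. This proves the claim.

\medskip
Every vertex of~$t$ has the $(m+2)$-type of some vertex of~$s$. Consequently, in~$t$,
\begin{itemize}
\item every low vertex has a value $\leq h$;
\item every high vertex has a label~$b$ with $b(h)=h$, and its successor forest is
  $\sim^{m+2}$-equivalent to a forest of value~$h$.
\end{itemize}
Suppose that $\eta(t)\neq h$. Among $t$ and the successor forests of its high vertices, choose a
forest~$t'$ with $\eta(t')\neq h$ that has as few subforests as possible. Fix $s'\sim^{m+2}t'$
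with $\eta(s')=h$.

The successor forest of an outer vertex of~$t'$ has fewer subforests than~$t'$. So every outer
high vertex of~$t'$ has successor value~$h$, and hence value~$h$. By the claim, $t'$~is not tame.
It must therefore have an inner vertex. All inner vertices are high, since $\eta(t')<h$ would imply
$\eta(s')=\eta(t')$ by the inductive hypothesis. We derive $\eta(t')=h$, a contradiction, in each of
two cases.

\smallskip
(a) Suppose that some outer vertex of~$t'$ is high. Having an inner vertex, $t'$~is an
$\omega$-power, so $s'+s'\sim^{m+1}t'+t'\sim^{m+1}t'\sim^{m+1}s'$ by Lemma~\ref{Lem: types}.
The claim yields $h+h=h$. Now apply Lemma~\ref{Lem: loops} to~$t'$. The greatest element of~$D$
is~$h$, so $d=h$ by Lemma~\ref{Lem: order}(b). Moreover, $a(k\times h)=a(h)=h$.
Hence (G12), with $c=h$, gives
\[
  \eta(t')=(a(x+h))^\omega=k\times h=h.
\]

(b) Otherwise, the high vertices of~$t'$ are exactly the inner ones, and their successor forests are
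$\sim^{m+1}$-equivalent to~$t'$. As $s'\sim^{m+2}t'$, the forest~$s'$ also has high vertices, and
their successor forests are also $\sim^{m+1}$-equivalent to~$t'$. Among these successor forests
choose one, $s''$, with as few subforests as possible. Its high vertices are inner by minimality,
and its inner vertices are high because $\eta(s'')=h$.
So in both $s''$ and~$t'$, inner means high and outer means low. The two forests have the same
$m$-types, hence by~$(*)$ the same labels of inner vertices and the same values of outer ones.
Lemma~\ref{Lem: loops} gives $\eta(t')=\eta(s'')=h$.
\end{proof}

It remains to pass to arbitrary forests and to check that the equations are necessary.

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
(2)~$\Rightarrow$~(3) Let $m:=3|S_0|$, and let $K$ be the union of the $\sim^m$-classes of the
regular forests in~$L$. Then $K$ is $\cEF_k^m$-definable, and so regular. By
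Proposition~\ref{Prop: main}, the symmetric difference of $K$~and~$L$ contains no regular forest.
By Theorem~\ref{Thm: Rabin} it is empty.

(3)~$\Rightarrow$~(1) is trivial.

(1)~$\Rightarrow$~(2) Let $L$ be a union of $\sim^m$-classes. Below, (b), (c) and (d) refer to
Lemma~\ref{Lem: types}. By~(b), forests that are $\sim^m$-equivalent have the same value. For every
equation except (G2) it is therefore enough to show that the sides $\ell,r$ of an instance satisfy
$\ell\sim^mr$. This is clear for (G4), and it is (d) for (G3). It holds for (G1) because $\ell$
already includes $k$~disjoint copies of~$c$.

In (G5)--(G11), each side is assembled from infinitely many copies of each parameter.
A forest substituted for a variable of such a copy contains the whole side and is contained in it,
so the two are equivalent by~(c). (The one exception is~$b$ in (G11), whose argument is
always~$c$.) Thus, if $\ell\sim^jr$, then by~(b) a vertex of a parameter has the same $j$-type in
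all of its copies on both sides, and $\ell\sim^{j+1}r$ follows. By induction, $\ell\sim^mr$.

For the last two equations we may replace the exponent~$\pi$ by a multiple~$n$ that exceeds the
index of~$\sim^m$. For any context~$w$ and forest~$s$, two of the forests $s,w(s),\dots,w^n(s)$ are
$\sim^m$-equivalent. By (c) and~(b) it follows that
\begin{equation}\label{Eq: stable}
  w^n(s)\sim^mw^{n+1}(s).
\end{equation}

For (G12), put $e:=(a(k\times x))^n(c)$. Then $e\sim^ma(k\times e)$ by~\eqref{Eq: stable}, and
$e\sim^mk\times e=r$ by~(c). Hence $a(e)\sim^me$ and, for $j<m$, every $j$-type occurring in~$e$
occurs there at least $k$~times. Suppose that $\ell\sim^je$ with $j<m$. Then $\ell+e\sim^je$.
So the vertices of the copies of~$a$ in $\ell=(a(x+e))^\omega$ have the same $j$-types as in $a(e)$,
and these types occur in~$e$. Thus $\ell$~and~$e$ have the same $j$-types, each at least $k$~times,
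and $\ell\sim^{j+1}e$. By induction, $\ell\sim^me\sim^mr$.

For (G2), put $u:=(ab)^n$ and $v:=bu$. By \eqref{Eq: stable} and~(c), $u(s)\sim^mv(s)$ for all~$s$.
We show by induction on $j\leq m$ that $p[u]\sim^jp[v]$ for every forest~$p$ with unary boxes.
Assume this for some $j<m$. Let $p_i$ result from~$p$ by substituting~$u$ for the finitely many
boxes of depth less than~$i$. Then $p_i[u]=p[u]$. Also $p_i[v]\sim^mp[v]$, since these boxes can be
switched from $v$ to~$u$ one at a time, each step replacing a forest $w(v(s))$ by $w(u(s))$.
As $u$ is guarded, $p_i$~has no box of depth less than~$i$. By the inductive hypothesis, its vertices
of depth less than~$i$ have the same $j$-types in $p_i[u]$ and in $p_i[v]$. Taking $i$ large, we see
that a $j$-type with at least $l\leq k$ occurrences in $p[u]$ has at least~$l$ in $p[v]$.
By symmetry, $p[u]\sim^{j+1}p[v]$.
\end{proof}

\section{Narrow instances}
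\label{Sect: example}

We finish by showing that Definition~\ref{Def: satisfies} cannot be weakened to narrow instances
throughout. The reason is that such an instance describes only a bounded number of independent
loops, much as an expression of bounded star height does~\cite{Eggan}. The device of a language
that looks for subtrees which the available terms cannot create is in the spirit of~\cite{BK19}.

\begin{Prop}\label{Prop: example}
There is a regular language~$L$ such that, for every $k\geq1$, all narrow instances of
\textup{(G1)--(G12)} hold, but $L$ is not definable in $\cEF_k$.
\end{Prop}
\begin{proof}
Let $\Sigma:=\mathbb Z/7\mathbb Z$. Call a tree \emph{good} if, for every vertex with label~$i$,
the set of labels of its successors is $\{i,i+1\}$. Subtrees of good trees are good.
Let $L$ be the regular language of all forests with a good subtree.

Consider the forests in which every subforest uses all seven letters. In them each letter occurs
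infinitely often, so by induction on~$m$ they are all $\sim^m$-equivalent. They include the good
trees and the path $(0\,1\cdots6)^\omega\notin L$. Hence $L$ is not definable.

Now fix a narrow instance, with $\pi$ replaced by a multiple $n\geq4$. Every parameter is used on
both sides. If one of them has a good subtree without variables, then so have both sides, and the
instance holds. Suppose that none has.

At most three parameters have positive arity. Take those among them whose roots carry at most two
distinct labels, and let $R$ be the set of all these labels. As $|R|\leq6$, we can fix
$j\in\Sigma\setminus R$. From the root of any good tree starts an infinite \emph{test path,} whose
labels increase until they reach~$j$ and then stay there. At most six of its vertices have a label
other than~$j$.

Consider a good subtree of a forest that is assembled, wholly or in part, from copies of the
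parameters. A vertex of the test path that lies in such a copy carries a good subtree, so it is an
ancestor of a variable of that parameter. By narrowness there are finitely many such vertices, and
the path leaves every copy that it meets. Whenever it steps into a new copy, all roots of that copy
are successors of one vertex of a good tree, so the path steps onto a label in~$R$. Therefore:
\begin{itemize}
\item[$(\dagger)$] A test path meets at most seven copies of parameters, each in finitely many
  vertices.
\end{itemize}

For an equation other than (G2), both sides are forests made entirely of such copies.
By~$(\dagger)$, neither is in~$L$. They are both empty or both non-empty. For a non-empty forest
$s\notin L$, a good subtree of $p[s]$ cannot meet a copy of~$s$. So $p[s]\in L$ if, and only if,
$p$~has a good subtree without boxes. This condition does not depend on~$s$, and the instance holds.

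Finally, let $u$ be either side of (G2), and suppose that $p[u]$ has a good subtree.
By~$(\dagger)$, its test path reaches a copy of a vertex~$y$ of~$p$ with label in~$\Sigma$. If there
were a box below~$y$, then a root of some copy of~$u$ would carry a good tree. Its test path would
run through at least $2n\geq8$ copies of $a$~and~$b$, contradicting~$(\dagger)$. So $p|_y$ is a good
subtree without boxes. Conversely, any such subtree of~$p$ survives in $p[u]$. Thus membership of
$p[u]$ in~$L$ is the same for both sides.
\end{proof}

\end{document}
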